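\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bE}{{\bf E}}

\begin{document}

\title{Neutrino Masses from Broken $L_e-L_\mu-L_\tau$\\ without Fine Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a see-saw model with flavour group $U(1)_F\times Z_3$, broken by two small parameters $\lambda$ and $\kappa$, in which the lepton doublets have $U(1)_F$ charge $L_e-L_\mu-L_\tau$. For generic coefficients of order one the neutrinos have an inverse hierarchy with $r=\Delta m^2_{sol}/\Delta m^2_{atm}\sim\lambda^2$ and $\theta_{13}\sim\kappa$. The charged lepton masses are hierarchical, and both $\theta_{23}$ and the departure of $\theta_{12}$ from $\pi/4$ are of order one. This removes the tuning of $r$ that earlier models of this class needed to keep $\theta_{12}$ non-maximal at small $\theta_{13}$. The $\tau$ Yukawa coupling comes out of order $\theta_{13}\sqrt r$. We prove that every untuned abelian model with this pattern has the same leading textures and, with one Higgs doublet, at least two flavons. Changing the charges of one right-handed neutrino gives a normal hierarchy with $m_2/m_3\sim\theta_{13}$. For each ordering we give coefficients, all of modulus between $0.5$ and $2$, that reproduce the oscillation parameters within $1\sigma$.
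\end{abstract}

\section{Introduction}

The charge $L_e-L_\mu-L_\tau$ \cite{Petcov} gives an economical reason for an inverse neutrino hierarchy. When the three lepton doublets have charges $(1,-1,-1)$ under an exact $U(1)_F$, the only Majorana masses allowed are
\begin{equation}
m_\nu=m\begin{pmatrix}0&1&x\\1&0&0\\x&0&0\end{pmatrix}.
\end{equation}
Two neutrinos are degenerate and the third is massless, which explains why $r=\Delta m^2_{sol}/\Delta m^2_{atm}\simeq0.03$ is small. With diagonal charged leptons one also finds a large $\theta_{23}$, $\theta_{13}=0$ and $\theta_{12}=\pi/4$. The last result is far from the measured $\cos2\theta_{12}\simeq0.39$ \cite{fit}. A weak breaking of $U(1)_F$ by flavons \cite{FN} induces in $m_\nu$ a value of $\cos2\theta_{12}$ that is only of order $r$ \cite{Barbieri,AFM}.

Two remedies have been pursued. Grimus and Lavoura \cite{GL} let the right-handed Majorana masses break $U(1)_F$ strongly. Altarelli and Franceschini (AF) \cite{AF} developed this idea into a model that also explains the charged lepton hierarchy. There $\cos2\theta_{12}$ is of order one however small $\theta_{13}$ is. But $r$ is then of order one too, and has to be reduced by a cancellation. The second remedy is a rotation of Cabibbo size in the charged lepton sector \cite{FPR}. Meloni \cite{Meloni} obtained in this way $r\sim\lambda^2$, with $\theta_{13}$ and $\pi/4-\theta_{12}$ both of order $\lambda$. A later see-saw version \cite{AMM} reaches the same scaling after five couplings are reduced by hand. Since the measured $\theta_{13}$ is not very small, these models can accommodate the data, and numerical searches over charges also find viable inverted spectra \cite{scans}. In refs.~\cite{Meloni,AMM}, however, $\theta_{12}$ returns to $\pi/4$ as the breaking is switched off. They therefore leave open the problem met by AF, which is to make $r$ and $\theta_{13}$ parametrically small while $\cos2\theta_{12}$ is not. A degenerate solar pair can also be obtained from the residual symmetries of non-abelian groups \cite{JP}, which require vacuum alignment.

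The shape that the mass matrices should have is known. Altarelli, Feruglio and Masina \cite{AFM} showed that both large angles can come from the charged leptons with $\theta_{13}$ small (see also \cite{Romanino}). Their example uses four $U(1)$ factors, eight flavons and vector-like leptons, and $r$ is adjusted. Antusch and King \cite{AK} noted that it is enough for the right-handed $\tau$ to couple comparably to all three doublets, and the right-handed muon mainly to one. Domcke and Romanino \cite{DR}, extending ref.~\cite{MR}, arrived at such a charged lepton texture together with a pseudo-Dirac neutrino pair by requiring stability under variations of the individual matrix entries. They remarked that their pattern cannot be the unbroken limit of a flavour symmetry (see also \cite{RR}).

Here we obtain these textures from a broken abelian symmetry. With respect to AF we keep the fermion content and the $U(1)_F$ charges of the doublets and of the right-handed neutrinos. We drop the soft breaking, add a $Z_3$ with one flavon, and choose the right-handed charged lepton charges so that even the $\tau$ is massless in the symmetric limit. The use of a discrete abelian factor to enhance a mixing angle goes back to ref.~\cite{GNS}, and a $U(1)_F$-neutral right-handed $\tau$ appears in ref.~\cite{Meloni}. To our knowledge, the resulting model is the first abelian one in which the pattern sought by AF holds for generic coefficients. We also show that its leading textures are the only possible ones and that its number of flavons is minimal. Finally, since the data now favour normal ordering at a nominal $3.8\sigma$ \cite{fit}, we show that the same charged lepton sector supports an equally natural normal hierarchy.

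\section{Models with Broken $L_e-L_\mu-L_\tau$ and a $Z_3$ Factor}

We use left-handed fields and one Higgs doublet, neutral under $U(1)_F\times Z_3$, with vev $v=174$ GeV. The other charges are listed in Table~\ref{charges}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|ccc|ccc|cc|}
\hline
&$l_1$&$l_2$&$l_3$&$e^c$&$\mu^c$&$\tau^c$&$\nu^c_1$&$\nu^c_2$&$\nu^c_3$&$\theta$&$\phi$\\
\hline
$U(1)_F$&1&$-1$&$-1$&6&4&0&$-1$&1&0&1&0\\
$Z_3$&0&0&1&0&2&1&0&0&0&0&1\\
\hline
\end{tabular}
\caption{Charges for the inverse hierarchy, with $Z_3$ written additively. For the normal hierarchy the only change is $\nu_1^c\sim(1,2)$.}
\label{charges}
\end{table}

The flavons $\theta$ and $\phi$ are one-dimensional, so no alignment is needed. Let $\lambda=|\langle\theta\rangle|/\Lambda$ and $\kappa=|\langle\phi\rangle|/\Lambda$, where $\Lambda$ is the cut-off. Both the flavons and their conjugates can be inserted. An operator of total charge $(q,z)$ is therefore suppressed by
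\begin{equation}
f(q,0)=\lambda^{|q|},\qquad f(q,1)=f(q,2)=\lambda^{|q|}\kappa .
\label{rule}
\end{equation}
Since $f(g)f(g')\le f(g+g')$, kinetic mixing and loop corrections to the couplings respect this rule and only redefine the coefficients of order one. We study the limit
\begin{equation}
\kappa\to0,\qquad \xi\equiv\lambda^2/\kappa\to0 ,
\label{limit}
\end{equation}
which includes the case $\lambda\sim\kappa$. The coefficients are complex, fixed and generic. By generic we mean that the finitely many combinations which appear below as leading terms or as denominators do not vanish. The sign $\simeq$ between analytic expressions denotes equality up to relative corrections $O(\kappa)+O(\xi^2)$.

We begin with the charged leptons. With rows $(e^c,\mu^c,\tau^c)$, eq.~(\ref{rule}) gives $m_l=vY$, where
\begin{equation}
Y=\begin{pmatrix}\lambda^5\,\ba\\ \lambda^3\,\bb\\ \lambda\kappa\,\bt\end{pmatrix},\qquad
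\begin{aligned}
\ba&=(a_1\lambda^2,\ a_2,\ a_3\kappa),\\
\bb&=(b_1\lambda^2\kappa,\ b_2\kappa,\ b_3),\\
\bt&=(t_1,\ t_2,\ t_3).
\end{aligned}
\label{Y}
\end{equation}
The last row is the key to the model. The operators $\tau^cl_i$ have three different charges, $(1,1)$, $(-1,1)$ and $(-1,2)$, and yet they are equally suppressed for all $\lambda$ and $\kappa$.

We have $Y^\dagger Y=\lambda^2\kappa^2[\bt^\dagger\bt+O(\xi^2)]$, so the left-handed $\tau$ is the direction $\bt^\dagger/|\bt|+O(\xi^2)$. The electron is the leading eigenvector of $({\rm adj}\,Y)({\rm adj}\,Y)^\dagger={\rm adj}(Y^\dagger Y)$, with eigenvalue $y_\mu^2y_\tau^2$. The columns of the adjugate ${\rm adj}\,Y$ are $\lambda^4\kappa\,\bb\times\bt$, $\lambda^6\kappa\,\bt\times\ba$ and $\lambda^8\,\ba\times\bb$. The first dominates, so the electron is the direction $\bE/|\bE|+O(\lambda^4)$, with
\begin{equation}
\bE=\bt\times\bb=b_3\,(t_2,\,-t_1,\,0)+\kappa b_2\,(-t_3,\,0,\,t_1)+O(\lambda^2\kappa).
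\label{E}
\end{equation}
Thus the electron is a generic mixture of $l_1$ and $l_2$ and contains very little $l_3$. Using also $|\det Y|=y_ey_\mu y_\tau$, and writing $t_\perp^2=|t_1|^2+|t_2|^2$, we find
\begin{equation}
\begin{gathered}
y_\tau\simeq\lambda\kappa|\bt|,\qquad
y_\mu\simeq\lambda^3\frac{|\bE|}{|\bt|}\simeq\lambda^3\frac{|b_3|t_\perp}{|\bt|},\\
y_e\simeq\lambda^5\frac{|\ba\cdot\bE|}{|\bE|}\simeq\lambda^5\frac{|a_2t_1|}{t_\perp}.
\end{gathered}
\label{masses}
\end{equation}
If $V_k$ are the normalized eigenvectors of $m_\nu^\dagger m_\nu$, two rows of the mixing matrix are
\begin{equation}
U_{ek}=\frac{\bE^*\cdot V_k}{|\bE|}+O(\lambda^4),\qquad
U_{\tau k}=\frac{\bt\cdot V_k}{|\bt|}+O(\xi^2).
\label{U}
\end{equation}

We turn to the neutrinos. The Dirac and Majorana matrices are
\begin{equation}
\begin{aligned}
m_D&=v\begin{pmatrix}d_{11}&d_{12}\lambda^2&d_{13}\lambda^2\kappa\\ d_{21}\lambda^2&d_{22}&d_{23}\kappa\\ d_{31}\lambda&d_{32}\lambda&d_{33}\lambda\kappa\end{pmatrix},\\[4pt]
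m_{RR}&=M\begin{pmatrix}x_{11}\lambda^2&x_{12}&x_{13}\lambda\\ x_{12}&x_{22}\lambda^2&x_{23}\lambda\\ x_{13}\lambda&x_{23}\lambda&x_{33}\end{pmatrix}.
\end{aligned}
\label{DM}
\end{equation}
Up to an overall sign, the see-saw formula gives
\begin{equation}
m_\nu=m_D^Tm_{RR}^{-1}m_D=m\begin{pmatrix}A\lambda^2&1&\gamma\kappa\\1&C\lambda^2&O(\lambda^2\kappa)\\ \gamma\kappa&O(\lambda^2\kappa)&O(\lambda^2\kappa^2)\end{pmatrix},
\label{mnu}
\end{equation}
where, with corrections of order $\lambda^2$, $m=v^2d_{11}d_{22}/(Mx_{12})$, $\gamma=d_{23}/d_{22}$ and
\begin{equation}
\begin{aligned}
A&=\frac{2d_{21}}{d_{22}}-\frac{x_{22}d_{11}}{x_{12}d_{22}}+\frac{(x_{12}d_{31}-x_{23}d_{11})^2}{x_{12}x_{33}d_{11}d_{22}},\\
C&=\frac{2d_{12}}{d_{11}}-\frac{x_{11}d_{22}}{x_{12}d_{11}}+\frac{(x_{12}d_{32}-x_{13}d_{22})^2}{x_{12}x_{33}d_{11}d_{22}}.
\end{aligned}
\label{AC}
\end{equation}
The field $\nu_3^c$ is optional. Without it the last terms in eq.~(\ref{AC}) are absent and $m_3=0$.

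To diagonalize eq.~(\ref{mnu}), set $n=(1+|\gamma|^2\kappa^2)^{1/2}$ and pass to the orthonormal basis $(1,0,0)$, $(0,1,\gamma^*\kappa)/n$, $(0,-\gamma\kappa,1)/n$. In units of $m$, the 13 entry vanishes, the 12 entry becomes $n$ and the 22 entry becomes $\lambda^2[C+O(\kappa^2)]$. The other entries keep their orders. In $m_\nu^\dagger m_\nu/|m|^2$ the third state is then coupled to the first two by terms $O(\lambda^2\kappa)$, across a gap of order one. Removing these terms changes the 12 block only by $O(\lambda^4\kappa^2)$, and that block is
\begin{equation}
n^2\begin{pmatrix}1&0\\0&1\end{pmatrix}+\lambda^2\begin{pmatrix}0&A^*+C\\A+C^*&0\end{pmatrix}+O(\lambda^4)+O(\lambda^2\kappa^2).
\end{equation}
With $\alpha=\arg(A^*+C)$, the eigenvectors in the original basis are therefore
\begin{equation}
\begin{aligned}
V_{1,2}&=(1,\,\mp e^{-i\alpha},\,0)/\sqrt2+O(\kappa),\\
V_3&=(0,\,-\gamma\kappa,\,1)/n+O(\lambda^2\kappa).
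\end{aligned}
\label{V}
\end{equation}
The same block gives $m_{1,2}$, and the determinant gives $m_3$:
\begin{equation}
m_{1,2}\simeq|m|,\qquad r\equiv1-\frac{m_1^2}{m_2^2}\simeq2\lambda^2|A^*+C|,\qquad \frac{m_3}{m_2}=O(\lambda^2\kappa^2).
\label{r}
\end{equation}
Inserting eqs.~(\ref{E}) and (\ref{V}) in eq.~(\ref{U}), we obtain
\begin{equation}
\begin{gathered}
\cos2\theta_{12}\simeq\frac{2\,{\rm Re}(t_1t_2^*e^{i\alpha})}{t_\perp^2},\qquad
\tan\theta_{23}\simeq\frac{t_\perp}{|t_3|},\\
\sin\theta_{13}\simeq\kappa\,\frac{|t_1|}{t_\perp}\left|\frac{b_2}{b_3}+\gamma^*\right| .
\end{gathered}
\label{angles}
\end{equation}

Eqs.~(\ref{masses}), (\ref{r}) and (\ref{angles}) are our main result. The quantities $r$, $\theta_{13}$, $m_\mu/m_\tau\sim\xi$ and $m_e/m_\mu\sim\lambda^2$ all vanish in the limit (\ref{limit}), while no small parameter enters $\cos2\theta_{12}$ or $\theta_{23}$. Eliminating $\lambda$ and $\kappa$ gives
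\begin{equation}
y_\tau\sim\theta_{13}\sqrt r .
\label{ytau}
\end{equation}
The measured values of the two sides are $0.010$ and $0.026$.

The observed solar angle is typical in this model. If the $t_i$ are independent, identically distributed complex Gaussians of zero mean, then $(t_1,t_2)/t_\perp$ defines a uniform point on the Bloch sphere. By eq.~(\ref{angles}), $\cos2\theta_{12}$ tends to a Cartesian coordinate of this point, which is uniform on $[-1,1]$. A departure from maximal mixing at least as large as the observed one thus has a limiting probability of 61\%.

The gain over AF can be measured by the logarithmic sensitivity \cite{BG} of $r$. Multiply $l_1$ by a real factor $z$ in all couplings. At $z=1$ one has $\partial m_\nu/\partial z=Pm_\nu+m_\nu P$, with $P={\rm diag}(1,0,0)$. First order perturbation theory gives $\partial\ln m_k/\partial\ln z=2|(V_k)_1|^2$, and hence the exact relation
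\begin{equation}
\frac{\partial\ln r}{\partial\ln z}=\frac{4(1-r)}{r}\left(|(V_2)_1|^2-|(V_1)_1|^2\right).
\label{sens}
\end{equation}
At leading order in the AF model, $l_1$ is the electron doublet and $z$ multiplies a single neutrino Yukawa coupling. The modulus of eq.~(\ref{sens}) is then $4(1-r)\cos2\theta_{12}/r$, which is about 50 (a similar estimate is in ref.~\cite{DR}). In our model take all $d_{ij}=x_{ij}=1$, a choice that fits the data below. Eqs.~(\ref{AC}) and (\ref{r}) give leading logarithmic derivatives $+1$ for $d_{12},d_{21},x_{12}$, $-1$ for $d_{11},d_{22}$, $-1/2$ for $x_{11},x_{22}$, and zero for the other coefficients. The largest sensitivity drops from about 50 to about 1.

We next show that the mechanism is forced. Consider any abelian flavour group, with three canonically normalized doublets $l_i$ of definite charge. The Majorana matrix $m_\nu$ may come from the dimension five operator or from a see-saw with any number of singlets, and the singlet masses may break the symmetry softly. Suppose that, along some sequence of values of the breaking parameters,
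\begin{equation}
\frac{m_e}{m_\mu},\ \frac{m_\mu}{m_\tau},\ \frac{m_3}{m_2},\ r,\ \theta_{13}\ \to\ 0,
\label{pattern}
\end{equation}
while $\sin2\theta_{23}$ and $|\cos2\theta_{12}|$ stay bounded away from zero. We call the model untuned if this holds on an open set of coefficients. The claim is the following.

\emph{In an untuned model, at every limit point of the sequence and up to a renumbering of the doublets, the neutrino mass term is proportional to $l_1l_2$, the electron is a combination of $l_1$ and $l_2$ with both components non-zero, and the $\tau$ has non-zero components along all three doublets.}

The argument is close in spirit to ref.~\cite{DR}. It uses only three rescalings, however, so the entries of $m_\nu$ need not be independent. The substitution $l\to Zl$, with $Z={\rm diag}(z_1,z_2,z_3)$ real and close to the identity, commutes with the symmetry. It amounts to a small change of the coefficients, under which $m_l\to m_lZ$ and $m_\nu\to Zm_\nu Z$. So eq.~(\ref{pattern}) holds for all such $Z$.

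Take a subsequence along which $m_\nu/m_2$, $m_l/m_\tau$ and ${\rm adj}\,m_l/(m_\mu m_\tau)$ converge. The last two limits have rank one. The rows of the former are proportional to a vector $t$, which defines the $\tau$. The columns of the latter are proportional to a unit vector $e$, which defines the electron. The product of the two limits vanishes, so $t\cdot e=0$. The rescaling acts as $e\to Z^{-1}e$, up to normalization.

The limit of $m_\nu/m_2$ is symmetric and of rank two, so it can be written as $uw^T+wu^T$. Its non-zero singular values are $|u||w|\pm|u^\dagger w|$: their squares add up to $2|u|^2|w|^2+2|u^\dagger w|^2$, and their product is $|u\times w|^2$. The condition $r\to0$ therefore requires
\begin{equation}
\sum_iz_i^2\,u_i^*w_i=0
\end{equation}
on an open set of $z_i$. Each term must vanish, so $u$ and $w$ have disjoint supports. One of them then has a single non-zero entry, and we may take $u=(1,0,0)$ and $w=(0,w_2,w_3)$. The massless state is $p=(0,w_3,-w_2)$, and it rescales to $Z^{-1}p$. The condition $\theta_{13}\to0$ reads $\sum_iz_i^{-2}e_i^*p_i=0$, and in the same way it gives
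\begin{equation}
e_2w_3=e_3w_2=0 .
\label{ew}
\end{equation}
Now $|m_{ee}|/m_2$ tends to $2|e_1(e_2w_2+e_3w_3)|$. By the triangle inequality and eq.~(\ref{pattern}), it is at least $|\cos2\theta_{12}|$ up to vanishing terms, so this limit is not zero. Exchanging $l_2$ and $l_3$ if necessary, we have $e_1e_2w_2\neq0$, and eq.~(\ref{ew}) gives $w_3=e_3=0$. Finally $\cos\theta_{23}$ tends to $|t_3|/|t|$, which must differ from 0 and 1. Together with $t_1e_1+t_2e_2=0$ this gives $t_1t_2t_3\ne0$, and the claim is proved.

It follows that the three doublets have different charges. Otherwise a substitution $l_i\to l_i+\epsilon\, l_j$ with $i\in\{1,2\}$ and $j\neq i$ would also be a small change of the coefficients. It would turn $l_1l_2$ into a sum of two monomials, contradicting the claim at the displaced point.

Suppose further that there is one Higgs doublet and that the entries of $m_l$ arise from flavon insertions with non-zero coefficients. By the claim, one row of $m_l$ has three entries of order $m_\tau$, and these come from operators of three different charges. At most one of these operators could be invariant, so $y_\tau$ must vanish in the symmetric limit. This excludes the unsuppressed $\tau$ mass chosen by AF. Moreover \emph{at least two flavons are needed}. With a single flavon the leading insertions of a given order are $\theta^k$ and $\theta^{\dagger k}$, which carry only two charges.

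The $Z_3$ factor is also the smallest that works. Take $U(1)_F\times Z_N$ with flavons $(1,0)$ and $(0,1)$, and doublet charges $L_e-L_\mu-L_\tau$. The two doublets of equal $U(1)_F$ charge must have different $Z_N$ charges and still couple to $\tau^c$ with the same power of $\kappa$. This requires $N\ge3$, and that power is at least one. If the three couplings are to be comparable for unrelated $\lambda$ and $\kappa$, the $U(1)_F$ charge $Q$ of $\tau^c$ must satisfy $|Q+1|=|Q-1|$, that is $Q=0$. For $N=3$ the result $y_\tau\sim\lambda\kappa$ is thus unavoidable.

We now come to the normal hierarchy. Give $\nu_1^c$ the charges $(1,2)$ and leave everything else as it is. Only the first row of $m_D$ and the first row and column of $m_{RR}$ change:
\begin{equation}
\begin{aligned}
(m_D)_{1j}&=v\,(d_{11}\lambda^2\kappa,\ d_{12}\kappa,\ d_{13}),\\
(m_{RR})_{1j}&=M\,(x_{11}\lambda^2\kappa,\ x_{12}\lambda^2\kappa,\ x_{13}\lambda\kappa).
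\end{aligned}
\end{equation}
Integrating out $\nu_3^c$ replaces $x_{12}$ and $x_{22}$ by $x'_{i2}=x_{i2}-x_{i3}x_{23}/x_{33}$, preserves the orders of the other two rows of $m_D$, and contributes $O(\lambda^2)\,v^2/M$ to $m_\nu$. Integrating out $\nu_2^c$ and then $\nu_1^c$ gives
\begin{equation}
m_\nu=\frac{v^2}{M\lambda^2}\left[\frac{FF^T}{\kappa\,[x_{11}+O(\kappa)]}+\frac{GG^T}{x'_{22}}+O(\lambda^4)\right].
\label{mNH}
\end{equation}
Here, with $\eta=(d_{12}-d_{22}x'_{12}/x'_{22})/d_{13}$,
\begin{equation}
F\simeq d_{13}\,\big(O(\lambda^2\kappa),\ \eta\kappa,\ 1\big),\qquad G\simeq d_{22}\,\big(O(\lambda^2),\ 1,\ O(\kappa)\big).
\end{equation}
The charges thus enforce the dominance of a single right-handed neutrino \cite{King}. The first term in eq.~(\ref{mNH}) fixes $m_3$, and $V_3=(0,\eta^*\kappa,1)+O(\kappa^2)$ because $G^\dagger F=O(\kappa)$. The 23 minor fixes $m_2m_3$. The first two terms have rank two, with a null vector $(1,0,0)+O(\lambda^2)$, so $m_1$ arises only from the last term. Hence $V_1=(1,0,0)+O(\lambda^2)$ and $V_2=(0,1,0)+O(\kappa)$. Using eq.~(\ref{U}) we find
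\begin{equation}
\begin{gathered}
\frac{m_2}{m_3}\simeq\kappa\left|\frac{x_{11}d_{22}^2}{x'_{22}d_{13}^2}\right|,\qquad \frac{m_1}{m_2}=O(\lambda^4),\qquad
\tan\theta_{12}\simeq\left|\frac{t_1}{t_2}\right|,\\
\tan\theta_{23}\simeq\frac{t_\perp}{|t_3|},\qquad
\sin\theta_{13}\simeq\kappa\,\frac{|t_1|}{t_\perp}\left|\frac{b_2}{b_3}-\eta\right| .
\end{gathered}
\label{NH}
\end{equation}
Again no cancellation is needed. Now $r\simeq m_2^2/m_3^2$, and eq.~(\ref{ytau}) is replaced by $\theta_{13}\sim\sqrt r$. The measured values of the two sides are $0.15$ and $0.17$.

It remains to check that the data can be reached at finite $\lambda$ and $\kappa$. We give one example for each ordering, with
\begin{equation}
\lambda^2=0.0075,\qquad\kappa=0.1
\end{equation}
in both. We omit $\nu_3^c$ and neglect renormalization group running. The observables follow from eq.~(\ref{U}) and the first form of each relation in eq.~(\ref{masses}), with the exact $\bE=\bt\times\bb$. In the standard parametrization the Dirac phase is
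\begin{equation}
\delta=-\arg\left[\frac{U_{e3}}{U_{\tau3}}\left(\frac{U_{\tau1}}{U_{e1}}-\frac{U_{\tau2}}{U_{e2}}\right)\right].
\end{equation}
The largest neglected effect is a $\mu$--$\tau$ rotation by an angle of at most about $\xi^2|\bb|^2/(2|\bt|^2)$. In both examples it shifts $\sin^2\theta_{23}$ by less than $0.005$.

For the inverse hierarchy we take all $d_{ij}=x_{ij}=1$ and
\begin{equation}
a_i=(1,\,0.86,\,1),\quad b_i=(1,\,1.6,\,1.45),\quad t_i=(0.54\,e^{i67^\circ},\,0.62,\,0.84).
\end{equation}
The neutrino mass term is then exactly proportional to $\lambda^2l_1^2+2l_1(l_2+\kappa l_3)+\lambda^2(l_2+\kappa l_3)^2$. Its eigenvectors are $V_3=(0,-\kappa,1)/n$ and, to better than $10^{-4}$, $V_{1,2}=(n,\mp1,\mp\kappa)/(\sqrt2\,n)$. To the same relative accuracy $r=4\lambda^2/(1+\lambda^2)^2$. Eq.~(\ref{U}) gives
\begin{equation}
\begin{aligned}
U_{ek}&=(0.686-0.457i,\ \ 0.299+0.457i,\ \ 0.0579-0.1374i),\\
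U_{\tau k}&=(-0.294+0.299i,\ \ 0.548+0.299i,\ \ 0.659).
\end{aligned}
\end{equation}

For the normal hierarchy we take $d_{12}=-0.7$, $x_{11}=1.83$, the other $d_{ij}$ and $x_{ij}$ equal to 1, and
\begin{equation}
a_i=(1,\,1.08,\,1),\quad b_i=(1,\,0.9,\,1.07),\quad t_i=(0.57,\,-0.80,\,0.65).
\end{equation}
Then $m_\nu$ is exactly proportional to $FF^T+0.173\,GG^T$, with $F=(0,-0.17,0.99)$ and $G=(0.0075,1,0.1)$. The eigenvalues of this matrix are $0$, $0.1737$ and $1.0100$. The eigenvectors are $V_1\propto G\times F$, $V_2=(0.0075,0.9830,0.1837)$ and $V_3=(-0.0001,-0.1837,0.9830)$, so that
\begin{equation}
U_{ek}=(-0.827,\,-0.542,\,0.1482),\qquad U_{\tau k}=(0.488,\,-0.563,\,0.667).
\end{equation}

The overall neutrino mass fixes $M$ to about $6\times10^{14}$ GeV in the first example and $5\times10^{17}$ GeV in the second. In the second the heavy masses are suppressed to order $\lambda^2M$ and $\lambda^2\kappa M$. Table~\ref{results} compares both examples with the data.

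\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{Inverse hierarchy}&\multicolumn{2}{c|}{Normal hierarchy}\\
&model&data&model&data\\
\hline
$r$&0.0296&$0.0295\pm0.0003$&0.0296&$0.0296\pm0.0003$\\
$\sin^2\theta_{12}$&0.305&$0.303\pm0.006$&0.300&$0.303\pm0.006$\\
$\sin^2\theta_{13}$&0.0222&$0.0223^{+0.0005}_{-0.0006}$&0.0220&$0.0221\pm0.0005$\\
$\sin^2\theta_{23}$&0.556&$0.557^{+0.012}_{-0.017}$&0.545&$0.546^{+0.017}_{-0.024}$\\
$\delta$ (degrees)&270&$277^{+21}_{-23}$&180&$194^{+22}_{-20}$\\
\hline
$10^2\,y_\tau$&1.02&1.02&1.02&1.02\\
$10^4\,y_\mu$&6.1&6.1&6.1&6.1\\
$10^6\,y_e$&2.9&2.9&2.9&2.9\\
\hline
\end{tabular}
\caption{The two examples. The oscillation data are the $1\sigma$ ranges of ref.~\cite{fit} within each ordering, with $r$ computed from the mass splittings. The Yukawa data are the charged lepton masses divided by $v$.}
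\label{results}
\end{table}

\section{Conclusion}

The fine tuning left in the AF model can be removed without giving up $L_e-L_\mu-L_\tau$. It arose because the same entries of $m_\nu$ had to produce a large $\cos2\theta_{12}$ and a small $r$. With an additional $Z_3$ the breaking in $m_\nu$ can stay weak. The right-handed $\tau$ then couples equally to three doublets of different charge, and this generates $\theta_{23}$ and the shift of $\theta_{12}$. The right-handed muon selects the doublet of the third neutrino, and this keeps $\theta_{13}$ small. Every untuned abelian model with this inverse pattern must share the leading textures found here, and with one Higgs doublet none can use fewer flavons. The same charged lepton sector gives a natural normal hierarchy when the charges of one right-handed neutrino are changed.

As in any abelian model with free coefficients, what is explained are orders of magnitude. The examples show that coefficients close to one suffice, but they are not predictions of the angles or of $\delta$. We have not discussed the quarks or the origin of the flavon scales. The characteristic relations are $y_\tau\sim\theta_{13}\sqrt r$ for the inverse hierarchy and $\theta_{13}\sim\sqrt r$ for the normal one. In both cases the lightest neutrino is practically massless. The inverse version therefore has a mass sum of $0.10$ eV and a neutrinoless double beta decay parameter $|m_{ee}|$ between 19 and 49 meV. The normal version has a mass sum of $0.059$ eV and $|m_{ee}|$ between 1.4 and 3.7 meV.

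\end{document}
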